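\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\WW}{\mathcal W}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Complete small deviation asymptotics with immigration]
{Complete small deviation asymptotics for a Galton--Watson process with immigration}
\author{Claude}
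\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small {\bf Abstract:} Let $(\ZZ_n)$ be a supercritical Galton--Watson process with immigration whose least possible size grows linearly, and let $\WW$ be its normalised limit. Sidorova found the leading term of $\P\{\WW<\e\}$ under the Kesten--Stigum condition. Without that condition, we expand this probability to all orders and represent it by a series which converges for every $\e>0$. We show that the tree conditioned on $\WW<\e$ is close in total variation to an explicit inhomogeneous branching process, and we determine for how many generations this holds. This yields the tails of the first branching time over its whole range. Finally, we find the asymptotics of $\P\{\ZZ_n=k\}$ for all $k$ between the least and the typical size of the population.}
\end{quote}
\medskip

{\small {\bf AMS Subject Classification:} Primary 60J80. Secondary 60F10, 60F05.}

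\section{Introduction and main results}

\subsection{Galton--Watson process without immigration}

Consider a Galton--Watson process $(Z_n)$ with $Z_0=1$, offspring variable $X$ and offspring probabilities $(p_i)$. Throughout the paper
\[
p_0=0,\qquad 0<p_1<1,\qquad a=\E X<\infty,
\]
so that $a>1$ and we are in the Schr\"oder case. We write $p=p_1$ and
\[
\tau=\frac{\log(1/p)}{\log a},\qquad \lambda=\min\{i>1:p_i>0\},\qquad \ell=\lambda-1,\qquad d=\gcd\{i-1:p_i>0\}.
\]
By the Seneta--Heyde theorem \cite[\S3.5]{AH}, there are constants $c_n$ with $c_0=1$, $c_n<c_{n+1}\le ac_n$ and $c_{n+1}/c_n\to a$, such that $Z_n/c_n$ converges almost surely to a limit $W\in(0,\infty)$. If $\E X\log X<\infty$ we take $c_n=a^n$, and $W$ is the martingale limit.

Dubuc \cite{D} showed that $\P\{W<\e\}\asymp\e^\tau$. Biggins and Bingham \cite{BB} proved that the ratio of the two sides is asymptotically multiplicatively periodic, and Kutsenko \cite{K1} expanded the density of $W$ into a convergent series, under regularity assumptions. Fleischmann and Wachtel \cite{FW07} found the asymptotics of $\P\{Z_n=k\}$ for $k\to\infty$, $k=o(c_n)$. When $d=1$ and $\E X\log X<\infty$, it is $a^{-n}$ times the density of $W$ at $k/a^n$. The left tail for $p_1=0$ was found in \cite{FW09}, and trees conditioned on $W<\e$ were studied in \cite{BGMS}.

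\subsection{Galton--Watson process with immigration}

Let $Y_0,Y_1,\dots$ be independent copies of a variable $Y$ with distribution $(q_i)$, where
\[
q_0=0,\qquad \E\log Y<\infty .
\]
Put $\nu=\min\{i:q_i>0\}$ and $q=q_\nu$. Generation $0$ of the process with immigration consists of $Y_0$ individuals. Generation $n\ge1$ consists of $Y_n$ immigrants and of the children of generation $n-1$, whose members reproduce independently according to $(p_i)$. We denote its size by $\ZZ_n$, so that $\ZZ_n\ge\nu(n+1)$. Seneta \cite{Se} proved that $\ZZ_n/c_n$ converges almost surely to a limit $\WW\in(0,\infty)$, and that the limit would be infinite if $\E\log Y=\infty$.

For small $\e>0$, let $\rho=\rho(\e)$ be the larger solution of
\[
\rho\,a^{-\rho}=\e .
\]
Under the additional assumption $\E X\log X<\infty$, Chu, Li and Ren \cite{CLR} obtained the asymptotics of $\log\P\{\WW<\e\}$. Under the same assumption Sidorova \cite{Si} proved that
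\begin{equation}\label{sid}
\P\{\WW<\e\}\sim \mathcal A(\rho):=\exp\Big\{-\frac{\nu\log(1/p)}2\rho^2+\rho M_1(\rho)-\frac12\log\rho+M_2(\rho)\Big\},
\end{equation}
with bounded $1$-periodic functions $M_1,M_2$ (her variable is $\omega=\rho\log a$). She also considered the first branching time
\[
\KK=\min\{n:\ZZ_n>\nu(n+1)\}.
\]
She showed that, for each fixed $j\in\Z$, the upper and lower limits of $\P\{\KK>\lfloor\gamma\rfloor+j\mid\WW<\e\}$ have the form $\exp\{-cp^{-\ell j}\}$, where $\gamma=\rho-\frac{\log\rho}{\ell\log(1/p)}+O(1)$ is an explicit function of $\e$.

More recently, Kutsenko \cite{K2} obtained a convergent series for the density of the limit when $q_0>0$ and both generating functions are analytic at $1$. The tail is then polynomial, and his theorem does not cover our case. For lower deviations with immigration see also \cite{SZ}. As far as we know, \eqref{sid} has not been improved, and no sharp asymptotics of $\P\{\ZZ_n=k\}$ for $k=o(c_n)$ have been given in the present setting.

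\subsection{Main results}

Let $f$ and $h$ be the generating functions of $X$ and $Y$, and let $f_n$ be the iterates of $f$. Let $S=\lim p^{-n}f_n$ be the Schr\"oder function, and put
\[
\phi(z)=\E e^{-zW},\qquad \phi_*(z)=\E e^{-z\WW},\qquad D(z)=S(\phi(z)),\qquad\psi=\log D .
\]
Define $s=s(\e)>0$ and $v$ by
\begin{equation}\label{defs}
\nu\rho\,\psi'(s)=-\e,\qquad v=sa^{-\rho}=\e s/\rho .
\end{equation}
We will see that $v$ is an analytic $1$-periodic function of $\rho$, and that $D(s)\asymp p^\rho=(\e/\rho)^\tau$. None of the three theorems below assumes $\E X\log X<\infty$.

\begin{theorem}\label{main1}
The function $F(\e)=\P\{\WW<\e\}$ is infinitely differentiable. There are real-analytic $1$-periodic functions $M_1$, $M_2$ and $\Gamma_{r,m,j}$ such that the following holds, with $\mathcal A$ as in \eqref{sid}.

\textup{(a)} For all $r\ge0$ and $J\ge1$, as $\e\downarrow0$,
\[
F^{(r)}(\e)=s^r\mathcal A(\rho)\Big(1+\sum_{j=1}^{J-1}\frac{\Gamma_{r,0,j}(\rho)}{\rho^j}+O(\rho^{-J})\Big).
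\]

\textup{(b)} Let the numbers $H_0=1,H_1,\dots$ and the functions $F_0,F_1,\dots$ be given by \eqref{defH} and \eqref{defFm}. For every $\e>0$ and $r\ge0$,
\[
F^{(r)}(\e)=\sum_{m=0}^\infty H_mF_m^{(r)}(\e),
\]
and the series converges absolutely. As $\e\downarrow0$, the sum over $m\ge M$ is $O\big(s^rD(s)^MF(\e)\big)$ for each fixed $M$, and
\begin{equation}\label{expFm}
F_m^{(r)}(\e)=s^rD(s)^m\mathcal A(\rho)\Big(1+\sum_{j=1}^{J-1}\frac{\Gamma_{r,m,j}(\rho)}{\rho^j}+O(\rho^{-J})\Big).
\end{equation}
\end{theorem}

\begin{remark}
The case $r=0$, $J=1$ of (a) is \eqref{sid} with relative error $O(1/\log(1/\e))$. The functions $M_1,M_2$ are given in \eqref{M12}. The series in (b) involves only $\nu$ different functions, since $F_{m+\nu}(\e)=q^{-1}p^{-m-\nu}F_m(\e/a)$.
\end{remark}

Next we describe the conditioned tree. Let $\FF_n$ be the $\sigma$-field generated by the genealogy of generations $0,\dots,n$. Define a probability measure $\Q=\Q_\e$ and numbers $x_n$, $y_n$ by
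\[
d\Q=\frac{e^{-s\WW}}{\phi_*(s)}\,d\P,\qquad x_n=\phi(sa^{-n}),\qquad y_n=S(x_n)=p^{-n}D(s)\asymp p^{\rho-n}.
\]
Under $\Q$ we again have a branching process with immigration. An individual of generation $n-1$ has $i$ children with probability $p_ix_n^i/f(x_n)$, and $Y_n=i$ with probability $q_ix_n^i/h(x_n)$.

Put $\alpha=p_\lambda/(p-p^\lambda)$, $\mu=\min\{i\ge1:q_{\nu+i}>0\}$ and $\beta=q_{\nu+\mu}/q$. If $Y$ is constant, put $\mu=1$ and $\beta=0$. Let
\[
\kappa_n=\nu\alpha\,y_n^{\ell}\sum_{j=0}^n(1-p^{j\ell})+\beta\,y_n^{\mu}\sum_{j=0}^np^{j\mu}.
\]

\begin{theorem}\label{main2}
The following estimates are uniform in $n$ as $\e\downarrow0$.

\textup{(a)} For $0\le n\le\rho$,
\[
\sup_{A\in\FF_n}\big|\P\{A\mid\WW<\e\}-\Q(A)\big|=O(\kappa_n/\rho)=O\big(p^{\ell(\rho-n)}+p^{\rho-n}/\rho\big).
\]
For an arbitrary $n=n(\e)\ge0$, the left-hand side tends to zero if and only if $\rho-n\to\infty$.

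\textup{(b)} We have
\[
-\log\P\{\KK>n\mid\WW<\e\}=
\begin{cases}
\kappa_n\big(1+O(p^{\rho-n}+1/\rho)\big),&0\le n\le\rho,\\[2pt]
\frac12\nu\log(1/p)\,(n^2-\rho^2)+O(n),&n\ge\rho .
\end{cases}
\]
\end{theorem}

\begin{remark}
For $n=\lfloor\gamma\rfloor+j$ we have $\kappa_n\sim\nu\alpha\rho y_n^\ell\asymp p^{-\ell j}$. This recovers the fluctuation theorem of \cite{Si} with an explicit constant. Part (b) also shows what happens far from $\gamma$. The double-exponential decay of the right tail lasts up to generation $\rho$, and then becomes Gaussian. In the window $n=\rho+O(1)$, part (b) gives only the order of the logarithm. On the left, $\P\{\KK\le n\mid\WW<\e\}\sim\kappa_n$ whenever $\kappa_n\to0$. If $\beta>0$ and $\mu<\ell$, the second term of $\kappa_n$ dominates once $\rho y_n^{\ell-\mu}\to0$. Thus the far left tail is then governed by the immigration, although the tail at a bounded distance from $\gamma$ is not.
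\end{remark}

\begin{remark}
Part (a) transfers limit theorems from $\Q$ to the conditioned tree. For example, if $n-\gamma$ is bounded, then under $\Q$ generation $n-1$ has $(1+o(1))\nu\rho$ members with high probability. Each of them branches with probability $(1+o(1))p_\lambda y_n^\ell/p\asymp1/\rho$. Hence, given $\WW<\e$, the numbers of branching individuals in the generations near $\gamma$ are asymptotically independent and Poisson.
\end{remark}

Our last theorem concerns $\ZZ_n$ itself. Its generating function is
\[
G_n(w)=\prod_{j=0}^nh(f_j(w)).
\]

\begin{theorem}\label{main3}
Let $k-\nu(n+1)\to\infty$ and $k/c_n\to0$. Let $x\in(0,1)$ be the solution of $xG_n'(x)=kG_n(x)$, and let $\sigma^2=(x\frac d{dx})^2\log G_n(x)$. Then
\[
\P\{\ZZ_n=k\}=\frac{1+o(1)}{\sigma\sqrt{2\pi}}\sum_{\zeta^{\ell}=1}\frac{G_n(\zeta x)}{(\zeta x)^k}.
\]
\end{theorem}

\begin{remark}
The sum runs over the $\ell$-th roots of unity and is non-negative. No aperiodicity is assumed. The error is relative even when the $\ell$ terms almost cancel, which can happen for $k$ close to $\nu(n+1)$. The function $G_n$ is factorised in \eqref{Gn1} and \eqref{Gn2}. The only lower deviations not covered are those with $k-\nu(n+1)$ bounded, and for them \eqref{Gn2} gives an exact formula.
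\end{remark}

In contrast with the case without immigration, the density of the limit does not always describe the local probabilities.

\begin{cor}\label{cor}
Assume that $\E X^2<\infty$ and $d=1$. Let $n\to\infty$ with $\e=k/a^n\to0$ and $\liminf k/n^2>0$. Then
\[
\P\{\ZZ_n=k\}\sim a^{-n}F'(\e)\exp\Big\{-\frac{\rho^2v^2\Var W}{2k}\Big\}.
\]
In particular, $\P\{\ZZ_n=k\}\sim a^{-n}F'(k/a^n)$ holds if $k/n^2\to\infty$ and fails if $k\asymp n^2$.
\end{cor}

\subsection{Ideas of the proofs}

As in \cite{FW09,Si}, we invert Laplace transforms along a line through a saddle point. For Theorem~\ref{main1} we factorise $\phi_*$ exactly into a solution of a simple difference equation and a power series in $D$. Expanding by means of the inverse Schr\"oder function is an idea of Kutsenko \cite{K1,K2}.

For Theorem~\ref{main2} we split off from $s\WW$ the part carried by the minimal tree. This part is the variable used in \cite{Si} to compute $\P\{\KK>n,\WW<\e\}$. It is independent of $\FF_n$ and nearly Gaussian under $\Q$, so it smooths out the conditioning. The comparison is modelled on that of Diaconis and Freedman \cite{DF} for independent variables.

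Theorem~\ref{main3} is a local limit theorem under a Cram\'er transform, an approach used in \cite{FW07}, with a characteristic function estimate in the manner of \cite{DS}. The main difficulty is that near the minimum the residue of $k$ modulo $\ell$ may be very unlikely. We handle this by showing that conditioning on a residue class increases certain exponential moments by a bounded factor only.

Sections~\ref{s2} and~\ref{s3} collect properties of the transforms. Sections~\ref{s4}--\ref{s6} contain the estimates for the three theorems, which are proved in Section~\ref{s7}. The letters $c,C$ denote positive constants which may change from line to line.

\section{Notation and preliminaries in the immigration-free case}\label{s2}

The branching property gives the Poincar\'e equation
\begin{equation}\label{poin}
\phi(a^nz)=f_n(\phi(z)),\qquad\Re z\ge0 .
\end{equation}
The functions $p^{-n}f_n$ converge to $S$ locally uniformly in the open unit disc, and $S\circ f=pS$; see \cite[Lemma 3.7.2 and Corollary 3.7.3]{AH}. Since $f_{n+1}-pf_n$ has non-negative coefficients, the coefficients of $p^{-n}f_n$ increase to those of $S$. Hence $p^nx\le f_n(x)\le p^nS(x)$ for $0\le x<1$. By induction,
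\begin{equation}\label{fexp}
p^{-n}f_n(w)=w+\alpha(1-p^{n\ell})w^\lambda+O(w^{\lambda+1}),
\end{equation}
where the error is uniform in $n$. If a power series $g$ has non-negative coefficients and is divisible by $w^m$, then
\begin{equation}\label{mono}
|g(w)|\le(|w|/x)^m\,g(x)\qquad\text{for }|w|\le x .
\end{equation}

\begin{lemma}\label{basic}
\textup{(a)} $|\phi(u+it)|<\phi(u)$ for $u\ge0$ and $t\ne0$.

\textup{(b)} $|\phi(z)|\le C|z|^{-\tau}$ for $\Re z\ge0$, and $\phi(u)\asymp u^{-\tau}$ for real $u$ bounded away from zero.

\textup{(c)} For each compact $I\subset(0,\infty)$ there is $c>0$ such that $|\phi(u(1+it))|\le\phi(u)(1+t^2)^{-c}$ for all $u\in I$ and $t\in\R$.

\textup{(d)} $D(az)=pD(z)$. The function $\psi$ is analytic on $(0,\infty)$, $\psi''>0$, and $\psi'$ maps $(0,\infty)$ onto $(-\infty,0)$.
\end{lemma}

\begin{proof}
(a) Equality would mean that $e^{-itW}$ is almost surely constant. By \eqref{poin} we would have $|\phi(ita^{-n})|=1$ for all $n$, so $W$ would be constant. Then \eqref{poin} would force $X$ to be constant, which is false.

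(b) By (a), $|\phi(z)|\le r<1$ on the compact set $\{\Re z\ge0,\ 1\le|z|\le a\}$. On this set $|\phi(a^nz)|\le S(r)p^n$. The lower bound follows from $f_n(x)\ge p^nx$.

(c) Under the law tilted by $e^{-uW}$, the variance of $uW$ is bounded below and its third moment is bounded above, uniformly in $u\in I$. This gives the bound for small $|t|$. For large $|t|$ use (b), and for the remaining $t$ use (a) and compactness.

(d) The first claim follows from \eqref{poin}. Since $S$ has non-negative coefficients, $D$ is the Laplace transform of a measure on $(0,\infty)$, and this measure is not a point mass. Hence $\psi'<0<\psi''$. Finally, $\psi'(au)=\psi'(u)/a$.
\end{proof}

Equation \eqref{defs} reads $\psi'(s)=-a^{-\rho}/\nu$. By (d) it has a unique solution. This solution is analytic in $\rho$, and is multiplied by $a$ when $\rho$ increases by $1$. Hence $v$ and $p^{-\rho}D(s)$ are positive, analytic and $1$-periodic in $\rho$, as claimed.

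\section{Immigration}\label{s3}

Splitting the population according to its ancestors in generation $n$, we get
\begin{equation}\label{dec}
a^n\WW=\sum_{i=1}^{\ZZ_n}W_i+a^{-1}\hat\WW .
\end{equation}
Here the $W_i$ are copies of $W$ and $\hat\WW$ is a copy of $\WW$, all independent of each other and of $\FF_n$. Therefore, with $G_{-1}=1$,
\begin{equation}\label{iter}
\phi_*(a^nz)=G_n(\phi(z))\,\phi_*(z/a),\qquad n\ge-1 .
\end{equation}
With $r$ as in the proof of Lemma~\ref{basic}(b), this gives $|\phi_*(a^nz)|\le S(r)^{n+1}p^{n(n+1)/2}$ for $1\le|z|\le a$. So $\phi_*$ decays faster than any power in the closed right half-plane.

Put
\[
B(w)=\frac{h(w)}{qw^\nu}=1+\beta w^\mu+O(w^{\mu+1}),\qquad b(y)=\frac{h(S^{-1}(y))}{qy^\nu},
\]
where $S^{-1}$ is the local inverse of $S$ at zero. Choose $r_0>0$ such that $S^{-1}$ and $b$ are holomorphic and $b\neq0$ for $|y|\le2r_0$. Since $b(0)=1$, the function
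\begin{equation}\label{defH}
H(y)=\prod_{j=1}^\infty\frac1{b(p^jy)}=\sum_{m=0}^\infty H_my^m
\end{equation}
is holomorphic and has no zeros in this disc. It satisfies $H(py)=b(py)H(y)$. Choose $u_0$ so large that $|D(z)|\le r_0$ and $\phi(z)=S^{-1}(D(z))$ for $\Re z\ge u_0$. In this half-plane define
\[
\Lambda(z)=\frac{\phi_*(z)}{H(D(z))}.
\]
Finally, let
\[
\Pi(y)=\frac{\nu y^2}{2\log p}+\Big(\frac\nu2+\frac{\log q}{\log p}\Big)y .
\]

\begin{lemma}\label{fact}
We have $\Lambda(az)=qD(az)^\nu\Lambda(z)$. The function $\psi$ extends holomorphically to a sector around $(0,\infty)$, and on this sector there is a holomorphic function $\chi$, real on $(0,\infty)$, with $\chi(az)=\chi(z)$ and
\[
\Lambda(z)=\exp\{\Pi(\psi(z))+\chi(z)\}\qquad\text{for }\Re z\ge u_0 .
\]
\end{lemma}

\begin{proof}
By \eqref{iter},
\[
\phi_*(az)=h(\phi(az))\phi_*(z)=qD(az)^\nu\, b(pD(z))\,\phi_*(z).
\]
Dividing by $H(pD(z))=b(pD(z))H(D(z))$ gives the first claim. Next, $\psi(az)=\psi(z)+\log p$ and
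\[
\Pi(y+\log p)-\Pi(y)=\nu(y+\log p)+\log q .
\]
So the analytic function $\chi=\log\Lambda-\Pi\circ\psi$ satisfies $\chi(au)=\chi(u)$ for real $u\ge u_0$. Both $\psi$ and $\chi$ extend to a complex neighbourhood of $[2u_0,2au_0]$, and then to a sector by their functional equations. The last identity follows by analytic continuation.
\end{proof}

For $x=\phi(z)$ with $z>0$ and $a^nz\ge u_0$, Lemma~\ref{fact} and \eqref{iter} give
\begin{equation}\label{Gn1}
G_n(x)=\exp\big\{\Pi\big(\log(p^nS(x))\big)\big\}\,H(p^nS(x))\,\frac{e^{\chi(z)}}{\phi_*(z/a)} .
\end{equation}
For small $|w|$, the definitions of $b$ and $H$ give
\begin{equation}\label{Gn2}
G_n(w)=q^{n+1}p^{\nu n(n+1)/2}\,S(w)^{\nu(n+1)}\,\frac{b(S(w))\,H(p^nS(w))}{H(S(w))}.
\end{equation}
In particular, for fixed $t$, the probability $\P\{\ZZ_n=\nu(n+1)+t\}$ equals $q^{n+1}p^{\nu n(n+1)/2}$ times a polynomial in $n$ and $p^n$.

Following \cite{Si}, put
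\[
\phi_n(z)=\phi(za^{-n})^{\nu(n+1)}\phi_*(za^{-n-1}),\qquad n\ge-1,
\]
so that $\phi_{-1}=\phi_*$. With $N=\lfloor\rho\rfloor$ and $-1\le n\le N$, equations \eqref{poin} and \eqref{iter} give
\begin{equation}\label{phin}
\phi_n(a^Nz)=f_{N-n}(\phi(z))^{\nu(n+1)}\,G_{N-n-1}(\phi(z))\,\phi_*(z/a).
\end{equation}

\begin{lemma}\label{tail}
There is $c>0$ such that, for small $\e$, all $-1\le n\le\rho$, $y\in[s/2,2s]$ and $t\in\R$,
\[
|\phi_n(y(1+it))|\le\phi_n(y)(1+t^2)^{-c\rho}.
\]
\end{lemma}

\begin{proof}
The product of the first two factors in \eqref{phin} is a power series in $\phi(z)$ with non-negative coefficients, divisible by $\phi(z)^{\nu(N+1)}$. The last factor satisfies $|\phi_*(z/a)|\le\phi_*(\Re z/a)$. Since $ya^{-N}$ stays in a compact subset of $(0,\infty)$, it remains to apply \eqref{mono} and Lemma~\ref{basic}(c).
\end{proof}

\section{Left tail of $\WW$}\label{s4}

For $\e>0$ and $m\ge0$ define
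\begin{equation}\label{defFm}
F_m(\e)=\frac1{2\pi i}\int_{\Re z=u}e^{\e z}\Lambda(z)D(z)^m\,\frac{dz}z,\qquad u\ge u_0 .
\end{equation}
As $\Lambda$ decays faster than any power, $F_m$ does not depend on $u$, and it can be differentiated under the integral sign any number of times. The first claim of Lemma~\ref{fact} gives $F_{m+\nu}(\e)=q^{-1}p^{-m-\nu}F_m(\e/a)$. We will use Laplace's method in the following standard form.

\begin{lemma}\label{lap}
Let $\Phi$ and $g$ be holomorphic and bounded by $C$ in $|\zeta|\le r_1$, and real for real $\zeta$. Suppose that $\Phi(0)=\Phi'(0)=0$, $\Phi''(0)\ge1/C$ and $g(0)=1$. There is $\delta=\delta(r_1,C)>0$ such that, as $\rho\to\infty$,
\[
\frac1{2\pi}\int_{-\delta}^\delta e^{\rho\Phi(it)}g(it)\,dt=\frac1{\sqrt{2\pi\rho\,\Phi''(0)}}\Big(1+\sum_{j=1}^{J-1}\frac{\Gamma_j}{\rho^j}+O(\rho^{-J})\Big).
\]
The $\Gamma_j$ are universal real polynomials in $1/\Phi''(0)$ and the derivatives of $\Phi$ and $g$ at zero. The implied constant depends only on $r_1$, $C$ and $J$.
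\end{lemma}

\begin{proof}
Choose $\delta$ so that $\Re\Phi(it)\le-t^2/(4C)$ for $|t|\le\delta$. The range $|t|>\rho^{-2/5}$ then contributes less than any power of $1/\rho$. In the remaining range put $t=y/\sqrt\rho$. Expand the integrand, divided by $e^{-\Phi''(0)y^2/2}$, in powers of $\rho^{-1/2}$. The remainder after $2J$ terms is at most $\rho^{-J}$ times a polynomial in $|y|$. Odd powers of $\rho^{-1/2}$ have coefficients which are odd in $y$, and these integrate to zero.
\end{proof}

Put $\psi_\rho(u)=\psi(a^\rho u)-\rho\log p$ and $\chi_\rho(u)=\chi(a^\rho u)$. These functions are jointly analytic in $(\rho,u)$ and $1$-periodic in $\rho$, and \eqref{defs} says that $\nu\psi_\rho'(v)=-1$. Define $V=\nu v^2\psi_\rho''(v)>0$ and
\begin{equation}\label{M12}
\begin{aligned}
M_1(\rho)&=v+\nu\psi_\rho(v)+\log q+\tfrac12\nu\log p,\\
M_2(\rho)&=\Pi(\psi_\rho(v))+\chi_\rho(v)-\tfrac12\log(2\pi V).
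\end{aligned}
\end{equation}
All three are analytic and $1$-periodic in $\rho$.

\begin{prop}\label{propF}
The expansion \eqref{expFm} holds, and $\mathcal A(\rho)=e^{\e s}\Lambda(s)/\sqrt{2\pi\rho V}$.
\end{prop}

\begin{proof}
We have
\[
\Pi(\rho\log p+y)=\tfrac12\nu\rho(\rho+1)\log p+\rho\log q+\nu\rho y+\Pi(y).
\]
Since $\e a^\rho=\rho$, Lemma~\ref{fact} gives, for $z=a^\rho u$ with $u$ near $v$,
\[
e^{\e z}\Lambda(z)=q^\rho p^{\nu\rho(\rho+1)/2}\exp\big\{\rho\big(u+\nu\psi_\rho(u)\big)+\Pi(\psi_\rho(u))+\chi_\rho(u)\big\}.
\]
Taking $u=v$ proves the formula for $\mathcal A$. Now take $z=s(1+\zeta)$ with $|\zeta|\le r_1$, where $r_1$ is a small constant. We obtain
\begin{equation}\label{local}
e^{\e z}\Lambda(z)D(z)^m=e^{\e s}\Lambda(s)D(s)^m\,e^{\rho\Phi(\zeta)}g_m(\zeta),
\end{equation}
where
\[
\Phi(\zeta)=v\zeta+\nu\psi_\rho(v(1+\zeta))-\nu\psi_\rho(v),
\]
and $\log g_m(\zeta)$ is the increment of $\Pi\circ\psi_\rho+\chi_\rho+m\psi_\rho$ between $v$ and $v(1+\zeta)$. Both $\Phi$ and $\log g_m$ are analytic and $1$-periodic in $\rho$, and hence uniformly bounded. Moreover, $\Phi'(0)=0$ and $\Phi''(0)=V$.

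Choosing $u=s$ in \eqref{defFm} gives
\[
F_m^{(r)}(\e)=\frac{s^r}{2\pi}\int_{\R}e^{\e z}\Lambda(z)D(z)^m(1+it)^{r-1}\,dt,\qquad z=s(1+it).
\]
On $|t|\le\delta$ we apply Lemma~\ref{lap} with $g(\zeta)=g_m(\zeta)(1+\zeta)^{r-1}$. The resulting coefficients are analytic and $1$-periodic in $\rho$. On the whole line $|D(z)|\le D(s)$ and $|H(D(z))|\asymp1$, so Lemma~\ref{tail} gives
\begin{equation}\label{line}
|e^{\e z}\Lambda(z)|\le Ce^{\e s}\Lambda(s)(1+t^2)^{-c\rho}.
\end{equation}
The relative contribution of $|t|>\delta$ is therefore exponentially small in $\rho$.
\end{proof}

\section{The tilted process}\label{s5}

By \eqref{dec} and \eqref{iter}, the density of $\Q$ with respect to $\P$ on $\FF_n$ is $x_n^{\ZZ_n}/G_n(x_n)$. Since $x_{n-1}=f(x_n)$, the ratio of two consecutive densities is $x_n^{\ZZ_n}f(x_n)^{-\ZZ_{n-1}}h(x_n)^{-1}$. This proves the description of $\Q$ given in the introduction.

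In the rest of this section $0\le n\le\rho$, and all estimates are uniform in $n$. Then $sa^{-n}\ge\min v$, so $x_n$ is bounded away from $1$. It follows that $x_n\asymp y_n$ and $x_n=y_n(1+O(y_n))$. Let
\[
E_n=\ZZ_n-\nu(n+1)
\]
be the excess over the minimal size. It is non-decreasing in $n$, so $\{\KK>n\}=\{E_n=0\}$.

\begin{lemma}\label{excess}
We have $-\log\Q\{E_n=0\}=\kappa_n(1+O(y_n))$. Under $\Q$, the excess $E_n$ is a sum of independent non-negative integer variables $e_0,\dots,e_n$ with $\sum_j\E_\Q e_j^3\le C\kappa_n$.
\end{lemma}

\begin{proof}
Let
\[
L_j(x)=\log\frac{h(f_j(x))}{q(p^jx)^\nu}=\nu\log\frac{f_j(x)}{p^jx}+\log B(f_j(x)).
\]
By \eqref{fexp}, uniformly in $j$ and in $x$ bounded away from $1$,
\[
L_j(x)=\big(\nu\alpha(1-p^{j\ell})x^\ell+\beta p^{j\mu}x^\mu\big)(1+O(x)).
\]
Under $\Q$, the generating function of $E_n$ is the product over $0\le j\le n$ of the generating functions $w\mapsto\exp\{L_j(x_nw)-L_j(x_n)\}$. Let $e_j$ correspond to the $j$-th factor. Setting $w=0$ gives the first claim. Now fix $w>1$ such that $x_nw$ stays away from $1$. Then
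\[
\E_\Q e_j^3\le C(\E_\Q w^{e_j}-1)\le CL_j(x_nw),
\]
and summing over $j$ gives the second claim.
\end{proof}

With $W_i$ and $\hat\WW$ as in \eqref{dec}, put $\xi_i=sa^{-n}W_i$ and write $s\WW=U+\Delta$, where
\[
U=\sum_{i=1}^{\nu(n+1)}\xi_i+sa^{-n-1}\hat\WW,\qquad\Delta=\sum_{i=\nu(n+1)+1}^{\ZZ_n}\xi_i .
\]
The density $e^{-U}e^{-\Delta}/\phi_*(s)$ factorises, so $U$ is independent of $(\FF_n,\Delta)$ under $\Q$. Given $\FF_n$, the variable $\Delta$ is a sum of $E_n$ independent copies of $\xi_1$. By Lemma~\ref{basic}(b),
\[
\E_\Q e^{\xi_1/2}=\phi(sa^{-n}/2)/\phi(sa^{-n})\le C .
\]
Hence Lemma~\ref{excess} gives
\begin{equation}\label{Delta}
\bar\Delta:=\E_\Q\Delta\le C\kappa_n,\qquad\Var_\Q\Delta\le C\kappa_n .
\end{equation}
Define
\[
g(y)=\E_\Q\big[e^{U+y-\e s};\,U+y<\e s\big].
\]
For $A\in\FF_n$ we have $\P\{A,\WW<\e\}=e^{\e s}\phi_*(s)\E_\Q[g(\Delta);A]$, and therefore
\begin{equation}\label{RN}
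\P\{A\mid\WW<\e\}=\frac{\E_\Q[g(\Delta);A]}{\E_\Q g(\Delta)}.
\end{equation}

\begin{lemma}\label{glem}
For all $y\in\R$ the following estimates hold.

\textup{(a)} $g(y)\le C\rho^{-1/2}e^{-c(y-\bar\Delta)^2/\rho}+C\rho^{-1}$.

\textup{(b)} $|g(y)-g(\bar\Delta)|\le C\rho^{-3/2}\big(|y-\bar\Delta|+|y-\bar\Delta|^2\big)$.

\textup{(c)} There is $C_0$ such that $g(0)\ge c\rho^{-1/2}e^{-C(1+\kappa_n)^2/\rho}$ whenever $n\le\rho-C_0$.
\end{lemma}

\begin{proof}
Let
\[
K(\zeta)=\log\E_\Q e^{-\zeta U}=\log\frac{\phi_n(s(1+\zeta))}{\phi_n(s)},
\]
and put $u=sa^{-N}\asymp1$. By \eqref{phin}, $\phi_n(a^Nz)$ is a product of $O(\rho)$ Laplace transforms of the form $f_j(\phi(z))$, $h(f_j(\phi(z)))$ or $\phi_*(z/a)$. Each such factor $L$ satisfies $L(u/2)\le CL(u)$, because $p^jx\le f_j(x)\le p^jS(x)$ and $qx^\nu\le h(x)\le x^\nu$. So $L(u(1+\zeta))/L(u)$ is bounded for $|\zeta|\le1/2$, and by the Schwarz lemma it is within $1/2$ of $1$ in a smaller fixed disc. Hence, in a fixed disc around zero, $K$ is holomorphic and its first three derivatives are $O(\rho)$. Letting $t\to0$ in Lemma~\ref{tail} shows that $K''(\eta)\ge c\rho$ for small real $\eta$.

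Differentiating the logarithm of \eqref{local} with $m=0$ at $\zeta=0$ gives $\E_\Q[s\WW]=\e s+O(1)$; the factor $H(D(z))$ contributes $o(1)$. In other words,
\begin{equation}\label{centre}
\e s+K'(0)=\bar\Delta+O(1).
\end{equation}
For small real $\eta$, Laplace inversion of $e^{-x}\mathbf 1_{\{x>0\}}$ gives
\begin{equation}\label{ginv}
g(y)=\frac1{2\pi}\int_\R\frac{\E_\Q e^{-(\eta+it)U}\;e^{(\eta+it)(\e s-y)}}{1+\eta+it}\,dt .
\end{equation}
For $|t|\le\rho^{-1/3}$ we have
\begin{equation}\label{gauss}
\frac{e^{K(\eta+it)-K(\eta)}}{1+\eta+it}=\frac{e^{itK'(\eta)-t^2K''(\eta)/2}}{1+\eta}\big(1+O(|t|+\rho|t|^3)\big).
\end{equation}
By Lemma~\ref{tail}, the relative contribution of the other $t$ is smaller than any power of $1/\rho$. Thus
\begin{equation}\label{gasy}
g(y)=\frac{e^{K(\eta)+\eta(\e s-y)}}{(1+\eta)\sqrt{2\pi K''(\eta)}}\Big(\exp\Big\{-\frac{(\e s-y+K'(\eta))^2}{2K''(\eta)}\Big\}+O(\rho^{-1/2})\Big).
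\end{equation}

(a) Take $\eta=0$ in \eqref{gasy} and use \eqref{centre}.

(b) Differentiate \eqref{ginv} in $y$, with $\eta=0$. Lemma~\ref{tail} gives $\sup|g''|=O(\rho^{-3/2})$. At $y=\bar\Delta$, by \eqref{centre} and \eqref{gauss}, the integrand for $g'$ on $|t|\le\rho^{-1/3}$ equals
\[
-it\,e^{-t^2K''(0)/2}\big(1+O(|t|+\rho|t|^3)\big).
\]
The main term is odd, so $g'(\bar\Delta)=O(\rho^{-3/2})$. Taylor's formula completes the proof.

(c) By \eqref{Delta} and \eqref{centre}, $|\e s+K'(0)|\le C(1+\kappa_n)$. Also $\kappa_n/\rho=O(p^{\rho-n})$ is small if $C_0$ is large. So there is a real $\eta$ with $K'(\eta)=-\e s$ and $|\eta|\le C(1+\kappa_n)/\rho$. By convexity,
\[
K(\eta)+\eta\e s\ge\eta(K'(0)+\e s)\ge-C(1+\kappa_n)^2/\rho .
\]
Now use \eqref{gasy} with this $\eta$ and $y=0$.
\end{proof}

\section{Local limit theorems for $\ZZ_n$}\label{s6}

In this section $k-\nu(n+1)\to\infty$ and $k/c_n\to0$. For $0<x<1$ let
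\[
d\P_x=x^{\ZZ_n}G_n(x)^{-1}d\P .
\]
As $x$ runs over $(0,1)$, the mean $\E_x\ZZ_n$ increases continuously from $\nu(n+1)$ to $\E\ZZ_n$, and $\E\ZZ_n\ge c\,c_n$ by Fatou's lemma. So the number $x$ in Theorem~\ref{main3} is well defined. For this $x$ we have $\E_x\ZZ_n=k$ and $\Var_x\ZZ_n=\sigma^2$. Our goal is to show that
\begin{equation}\label{llt}
\P_x\{\ZZ_n=k\}=\frac{1+o(1)}{\sigma\sqrt{2\pi}}\;\ell\,\P_x\{\ZZ_n\equiv k\bmod\ell\}.
\end{equation}

We begin with the case $x\ge x_0>0$, in which constants may depend on $x_0$. Put
\[
\theta=-\log x,\qquad m=\min\{j\ge1:\theta c_j\ge1\},
\]
so that $1\le\theta c_m\le C$. Note that, for every $j\ge1$, the variable $Z_j$ lives on $1+d\Z$ and has span exactly $d$. Indeed, its support contains that of $X$.

\begin{lemma}\label{char}
There are $c>0$ and $r<1$ such that, for all $x\in[x_0,1)$, we have $f_m(x)\ge c$, $f_m(\sqrt x)\le r$ and
\[
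|f_m(xe^{i\theta t})|\le f_m(x)(1+t^2)^{-c}\qquad\text{for }|t|\le\pi/(d\theta).
\]
\end{lemma}

\begin{proof}
Every sequence of values of $x$ has a subsequence along which $\theta Z_m$ converges in law. The limit is either a positive multiple of $W$, or $\theta_*Z_{m_*}$ with $\theta_*=\lim\theta>0$ and $m_*\ge1$. These limits are positive and non-degenerate. The first is non-lattice by Lemma~\ref{basic}(a), and the second has span $d\theta_*$. This gives the first two bounds. As in Lemma~\ref{basic}(c), it also gives the third one when $|t|$ is at most any fixed constant.

Now let $|t|\ge1$, and put $\vartheta=\theta t$ and $j=\min\{i\ge1:|\vartheta|c_i\ge1\}$. Then $j\le m$, $1\le|\vartheta|c_j\le C$ and $\theta c_j\le C$. Along subsequences, $f_j(xe^{i\vartheta})$ converges either to $\phi(z)$ with $\Re z\ge0$ and $z\notin\R$, or to $f_{j_*}(x_*e^{i\vartheta_*})$ with $j_*\ge1$, $x_*\le1$ and $0<|\vartheta_*|\le\pi/d$. These limits have modulus less than one. Hence $|f_j(xe^{i\vartheta})|\le r'<1$ uniformly, and
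\[
|f_m(xe^{i\vartheta})|\le S(r')p^{m-j}\le C|t|^{-\tau},
\]
because $|t|\le Cc_m/c_j\le Ca^{m-j}$. This proves the third bound for large $|t|$.
\end{proof}

\begin{prop}\label{caseA}
If $x\ge x_0>0$, then \eqref{llt} holds. If in addition $d=1$, then $\P_x\{\ZZ_n=k\}\sim1/(\sigma\sqrt{2\pi})$.
\end{prop}

\begin{proof}
First, $R:=n-m+1\to\infty$. Otherwise $\theta c_n\le C$ along a subsequence, and then $k\ge\E[\ZZ_ne^{-C\ZZ_n/c_n}]\ge c\,c_n$, a contradiction.

Write $\ZZ_n=T+T'$, where $T$ counts the descendants of the first $\nu$ immigrants of each of the generations $0,\dots,n-m$. The variables $T$ and $T'$ are independent under $\P$, and hence under $\P_x$. Under $\P$ their generating functions are
\[
\prod_{j=m}^nf_j(w)^\nu\qquad\text{and}\qquad G_{m-1}(w)\prod_{j=m}^nqB(f_j(w)).
\]
For $j\ge m$, Lemma~\ref{char} gives $f_j(\sqrt x)\le S(r)p^{j-m}$ and $f_j(x)\ge cp^{j-m}$. Also $G_{m-1}(x)\ge c$, since the sequence $\ZZ_j/c_j$ is tight. Therefore
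\[
\E_xe^{\theta T'/2}\le G_{m-1}(x)^{-1}\prod_{j\ge m}B(f_j(\sqrt x))\le C .
\]
Each of the $\nu R$ independent summands $\eta$ of $T$ satisfies $\E_xe^{\theta\eta/2}=f_j(\sqrt x)/f_j(x)\le C$. By \eqref{mono} and Lemma~\ref{char},
\begin{equation}\label{Tchar}
|\E_xe^{i\theta tT}|\le(1+t^2)^{-cR},\qquad|t|\le\pi/(d\theta).
\end{equation}
It follows that $\Var_xT\sim\sigma^2\asymp R/\theta^2$, that $T'/\sigma\to0$ in $L^2$, and that $T$ satisfies Lyapunov's central limit theorem. Fourier inversion, with \eqref{Tchar} providing the domination, gives
\[
\P_x\{T=j\}=\frac d{\sigma\sqrt{2\pi}}\Big(e^{-(j-\E_xT)^2/(2\sigma^2)}+o(1)\Big)
\]
uniformly in $j\equiv\nu R\bmod d$. Taking $j=k-T'$ and averaging over $T'$, we get
\begin{equation}\label{lltd}
\P_x\{\ZZ_n=k\}=\frac{d\,\P_x\{\ZZ_n\equiv k\bmod d\}+o(1)}{\sigma\sqrt{2\pi}} .
\end{equation}
This proves the claim for $d=1$.

Next, let $\zeta^\ell=1$ and $\zeta^d\ne1$. Then $\zeta$ is a $d$-th root of unity times $e^{i\theta t}$, with $c\le|t|\le\pi/(d\theta)$. So \eqref{Tchar} gives $\E_x\zeta^{\ZZ_n}\to0$. Since $d$ divides $\ell$, summing over roots of unity yields
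\begin{equation}\label{ld}
\ell\,\P_x\{\ZZ_n\equiv k\bmod\ell\}=d\,\P_x\{\ZZ_n\equiv k\bmod d\}+o(1).
\end{equation}

It remains to make the errors relative. We have $\ZZ_n\equiv Y_0+\dots+Y_n\bmod d$. Under $\P_x$ the $Y_j$ are independent, and $\P_x\{Y_{n-j}=i\}\ge q_if_j(x)^i\ge q_i(p^jx_0)^i$. Let $\mathcal G$ be the subgroup of $\Z/d\Z$ generated by the possible values of $Y-\nu$. Zero is one of these values, so every element of $\mathcal G$ is a sum of $d$ of them. Hence $\sum_{j<d}(Y_{n-j}-\nu)$ takes each value in $\mathcal G$ with probability at least $c$. Adding the other, independent, terms preserves this bound. Thus $\P_x\{\ZZ_n\equiv k\bmod d\}$ is either zero or at least $c$. In the first case both sides of \eqref{llt} vanish. In the second, \eqref{llt} follows from \eqref{lltd} and \eqref{ld}.
\end{proof}

When $x\to0$, the probability on the right of \eqref{llt} may tend to zero, and the errors in the argument above are no longer relative. We use the next lemma instead. Its counting step is a weighted form of a familiar bound on the number of subsequences with a given sum; compare \cite{Ol}.

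\begin{lemma}\label{res}
Let $(\omega_i)$ be a finite family of independent $\Z/\ell\Z$-valued variables with $\P\{\omega_i\ne0\}\le1/8$. Suppose that $A=\{\sum_i\omega_i=\iota\}$ has positive probability. Then, for any functions $t_i:\Z/\ell\Z\to[-1,1]$,
\[
\E\big[e^{\sum_it_i(\omega_i)}\,\big|\,A\big]\le8^{\ell-1}\,\E e^{\sum_it_i(\omega_i)} .
\]
\end{lemma}

\begin{proof}
Let $\P'$ be the law tilted by $e^{\sum t_i(\omega_i)}$. We must show that $\P'(A)\le8^{\ell-1}\P(A)$. Take independent variables $\tilde\omega_i$ with $\P\{\tilde\omega_i=j\}=8\,\P\{\omega_i=j\}$ for all $j\ne0$. Let $\tilde A$ be the event that $\iota$ is the sum of a possibly empty subfamily of $(\tilde\omega_i)$.

Under $\P'$ the $\omega_i$ are independent and $\P'\{\omega_i=j\}\le e^2\,\P\{\omega_i=j\}\le\P\{\tilde\omega_i=j\}$ for $j\neq0$. So they can be realised with $\omega_i\in\{0,\tilde\omega_i\}$, and hence $\P'(A)\le\P(\tilde A)$.

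Under $\P$ they can be realised as $\omega_i=\epsilon_i\tilde\omega_i$, where the $\epsilon_i$ are independent Bernoulli variables with parameter $1/8$. Fix $(\tilde\omega_i)$, and follow the laws of the partial sums of $\sum_i\epsilon_i\tilde\omega_i$. Their supports increase. At a step where the support does not grow, it is invariant under the shift by $\tilde\omega_i$, so the smallest mass on the support does not decrease. At a step where it grows, the smallest mass decreases by a factor of at most $8$. There are at most $\ell-1$ steps of the second type. Hence $\P(A)\ge8^{1-\ell}\P(\tilde A)$.
\end{proof}

\begin{prop}\label{caseB}
If $x\to0$, then \eqref{llt} holds.
\end{prop}

\begin{proof}
All probabilities below refer to $\P_x$. The excess $E_n=\ZZ_n-\nu(n+1)$ is a sum of independent variables $\eta_i$ of two kinds. For each $1\le j\le n$ there are $\nu$ variables of the first kind, with generating function proportional to $f_j(xw)/w$. For each $0\le j\le n$ there is one of the second kind, with generating function proportional to $B(f_j(xw))$.

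By \eqref{fexp}, a variable of the first kind takes no values strictly between $0$ and $\ell$, and
\[
\P_x\{\eta_i=\ell\}\asymp x^\ell,\qquad\E_x[\eta_i^3;\eta_i>\ell]=O(x^{\ell+1}).
\]
One of the second kind has $\E_x\eta_i^3=O(p^jx)$. Since $\E_xE_n\to\infty$, we conclude that
\[
\sigma^2\asymp nx^\ell\to\infty,\qquad\sum_i\E_x\eta_i^3=O(\sigma^2).
\]
Let $\omega_i$ be the residue of $\eta_i$ modulo $\ell$, and put $\pi_i=\P_x\{\omega_i\ne0\}$. Then $\max\pi_i\to0$ and
\[
\Theta:=\sum_i\pi_i=O(nx^{\ell+1}+x)=o(\sigma^2).
\]
The event $A=\{\ZZ_n\equiv k\bmod\ell\}$ prescribes the value of $\sum_i\omega_i$. We may assume that it has positive probability.

\emph{Step 1. Conditional moments.} We claim that $\E_x[\eta_i^3\mid\omega_i=\iota]\le C$ whenever the conditioning is possible. For the second kind, write
\[
B(f_j(w))=\sum_yB_y\,p^{jy}\,(p^{-j}f_j(w))^y,\qquad B_y=q_{\nu+y}/q .
\]
Let $y$ be the least index such that $B_y>0$ and $S^y$ contains a power $w^t$ with $t\equiv\iota$, and fix such a $t$. Recall that the coefficients of $p^{-j}f_j$ increase to those of $S$. So, for all large $j$, the coefficient of $w^t$ in $B(f_j(w))$ is at least $cp^{jy}$. For $t'\equiv\iota$, the coefficient of $w^{t'}$ is at most $p^{jy}$ times that in $B(S(w))$, and hence at most $p^{jy}C^{t'+1}$. Therefore
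\[
\P_x\{\eta_i=t'\mid\omega_i=\iota\}\le C^{t'+1}x^{t'-t},
\]
which proves the claim for small $x$. Each of the finitely many other $j$ involves a fixed power series, and the same bound holds with $t$ its least exponent in the class $\iota$. For the first kind the argument is the same, with $p^{-j}f_j(w)/w$ increasing to $S(w)/w$.

It follows that, for $r=1,2,3$,
\begin{equation}\label{condmom}
\big|\E_x[\eta_i^r\mid\omega_i]-\E_x\eta_i^r\big|\le C\big(\mathbf 1_{\{\omega_i\ne0\}}+\pi_i\big).
\end{equation}

\emph{Step 2. The residues given $A$.} Let
\[
M=\#\{i:\omega_i\ne0\},\qquad T=\sum_i\big(\E_x[\eta_i\mid\omega_i]-\E_x\eta_i\big).
\]
Lemma~\ref{res} gives
\begin{equation}\label{Mexp}
\E_x[e^{yM}\mid A]\le8^{\ell-1}e^{2y\Theta},\qquad0\le y\le1 .
\end{equation}
By Jensen's inequality, $\E_x[M\mid A]=O(1+\Theta)=o(\sigma^2)$. The summands of $T$ are independent, centred and bounded, and by \eqref{condmom} their variances add up to $O(\Theta)$. So, for every fixed $y\in\R$, Lemma~\ref{res} gives
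\[
\E_x[e^{yT/\sigma}\mid A]\le8^{\ell-1}e^{Cy^2\Theta/\sigma^2}=8^{\ell-1}+o(1).
\]
As $y$ is arbitrary, $T/\sigma\to0$ in probability given $A$.

\emph{Step 3. Fourier inversion.} Given all the $\omega_i$, the $\eta_i$ are independent. Their conditional means add up to $\E_xE_n+T$. By \eqref{condmom}, their conditional variances add up to $\sigma^2+O(M+\Theta)$, and their conditional third moments to $O(\sigma^2+M)$. By Step 2 and Lyapunov's theorem,
\begin{equation}\label{cclt}
\E_x\big[e^{iy(\ZZ_n-k)/\sigma}\mid A\big]\to e^{-y^2/2}\qquad\text{for every }y\in\R .
\end{equation}
At least $\nu n-M$ variables of the first kind have $\omega_i=0$. Each of them takes the values $0$ and $\ell$ with conditional probabilities at least $1/2$ and $cx^\ell$. Its conditional characteristic function is therefore at most $e^{-cx^\ell t^2}$ in modulus, for $|t|\le\pi/\ell$. For such $t$, \eqref{Mexp} and $\Theta=o(n)$ give
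\begin{equation}\label{cdom}
\big|\E_x[e^{it\ZZ_n}\mid A]\big|\le\E_x\big[e^{-cx^\ell t^2(\nu n-M)}\mid A\big]\le8^{\ell-1}e^{-c'\sigma^2t^2}.
\end{equation}
On $A$ we have $\ZZ_n-k\in\ell\Z$. By \eqref{cclt}, \eqref{cdom} and dominated convergence,
\[
\P_x\{\ZZ_n=k\mid A\}=\frac\ell{2\pi}\int_{-\pi/\ell}^{\pi/\ell}\E_x\big[e^{it(\ZZ_n-k)}\mid A\big]\,dt\sim\frac\ell{\sigma\sqrt{2\pi}} .\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{s7}

\begin{proof}[Proof of Theorem~\ref{main1}]
The Laplace transform of $F$ is $\phi_*(z)/z$, which decays faster than any power. So $F$ is smooth and
\[
F^{(r)}(\e)=\frac1{2\pi i}\int_{\Re z=u}e^{\e z}\Lambda(z)H(D(z))\,z^{r-1}\,dz,\qquad u\ge u_0 .
\]
On the line of integration $|D(z)|\le r_0$, and $\sum_m|H_m|r_0^m<\infty$. Integrating term by term gives the series in (b), together with its absolute convergence, for every $\e>0$.

For small $\e$ take $u=s$. On this line $\sum_{m\ge M}H_mD(z)^m=O(D(s)^M)$. By \eqref{line}, the sum of the terms with $m\ge M$ is
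\[
O\big(s^rD(s)^Me^{\e s}\Lambda(s)\rho^{-1/2}\big)=O\big(s^rD(s)^M\mathcal A(\rho)\big).
\]
Take $M=1$. Since $D(s)\asymp p^\rho$ is smaller than any power of $1/\rho$, Proposition~\ref{propF} now gives (a). In particular $F(\e)\sim\mathcal A(\rho)$, and the rest of (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Theorem~\ref{main1} and Proposition~\ref{propF},
\begin{equation}\label{Eg}
\E_\Q g(\Delta)=\frac{F(\e)}{e^{\e s}\phi_*(s)}\sim(2\pi\rho V)^{-1/2}.
\end{equation}

(a) Since $\Delta\ge0$, we have $\E_\Q|\Delta-\bar\Delta|\le2\bar\Delta$. So \eqref{Delta} and Lemma~\ref{glem}(b) give
\begin{equation}\label{L1}
\E_\Q|g(\Delta)-g(\bar\Delta)|\le C\rho^{-3/2}\kappa_n .
\end{equation}
Together with \eqref{RN} and \eqref{Eg}, this proves the bound. The bound tends to zero if $\rho-n\to\infty$.

Conversely, the distance is non-decreasing in $n$. It is therefore enough to show that it is bounded away from zero for $n=\lfloor\rho\rfloor-j$, for each fixed $j\ge0$. In this case $x_n\asymp1$, $\kappa_n\asymp\rho$ and $\E_\Q\xi_1\asymp1$. Each of the variables $e_1,\dots,e_n$ of Lemma~\ref{excess} takes both values $0$ and $\ell$ with probability at least $c$. Hence $\Var_\Q E_n\asymp\rho$, and $E_n$ satisfies Lyapunov's theorem. For each fixed $L>0$, the event
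\[
A=\{L\sqrt\rho\le E_n-\E_\Q E_n\le2L\sqrt\rho\}\in\FF_n
\]
thus has $\liminf\Q(A)>0$. On $A$ and for small $\e$, the conditional mean of $\Delta$ given $\FF_n$ exceeds $\bar\Delta$ by at least $cL\sqrt\rho$, and its conditional variance is at most $C\rho$. Here $c$ and $C$ do not depend on $L$. By Chebyshev's inequality and Lemma~\ref{glem}(a), on $A$ we have
\[
\E_\Q[g(\Delta)\mid\FF_n]\le C\rho^{-1/2}\big(L^{-2}+e^{-cL^2}+o(1)\big).
\]
For large $L$, \eqref{RN} and \eqref{Eg} give $\P\{A\mid\WW<\e\}\le\Q(A)/2$, as required.

(b) First let $n\le\rho-C_0$. On $\{E_n=0\}$ we have $\Delta=0$, so by \eqref{RN}
\[
\P\{\KK>n\mid\WW<\e\}=\Q\{E_n=0\}\,\frac{g(0)}{\E_\Q g(\Delta)} .
\]
We claim that the logarithm of the last ratio is $O(\kappa_n(1+\kappa_n)/\rho)$. If $\kappa_n\le\delta\sqrt\rho$ for a small constant $\delta$, this follows from Lemma~\ref{glem}(b), \eqref{Delta}, \eqref{Eg} and \eqref{L1}. Otherwise, parts (a) and (c) of Lemma~\ref{glem} show that the logarithm is $O(1+\kappa_n^2/\rho)=O(\kappa_n^2/\rho)$. As $\kappa_n/\rho=O(y_n)$ and $y_n\asymp p^{\rho-n}$, Lemma~\ref{excess} gives the first formula.

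Now let $n\ge\rho$. By \eqref{dec},
\[
\P\{\KK>n,\WW<\e\}=q^{n+1}p^{\nu n(n+1)/2}\,\P\Big\{\sum_{i=1}^{\nu(n+1)}W_i+a^{-1}\hat\WW<\e a^n\Big\}.
\]
For small $\e$ we have $\e a^n=\rho a^{n-\rho}\ge n$. The last probability is therefore at least
\[
\P\{W<1/(4\nu)\}^{\nu(n+1)}\,\P\{\WW<n/2\}\ge e^{-Cn}.
\]
Here $\P\{W<1/(4\nu)\}>0$, because $\phi$ decays only polynomially. Dividing by $F(\e)=p^{\nu\rho^2/2}e^{O(\rho)}$ gives the second formula.

Finally, for $\rho-C_0<n\le\rho$ we have $\kappa_n\asymp\rho$, and the first formula says only that the left-hand side is $O(\rho)$. This follows by monotonicity from the second formula at $n=\lceil\rho\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Every sequence of pairs $(n,k)$ has a subsequence along which $x$ either stays away from zero or tends to zero. So \eqref{llt} holds by Propositions~\ref{caseA} and~\ref{caseB}. It remains to note that $\P\{\ZZ_n=k\}=G_n(x)x^{-k}\,\P_x\{\ZZ_n=k\}$ and
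\[
\ell\,\P_x\{\ZZ_n\equiv k\bmod\ell\}=\sum_{\zeta^\ell=1}\zeta^{-k}\,\frac{G_n(\zeta x)}{G_n(x)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $\E W=1$ and $\Var W<\infty$. Put $z_0=sa^{-n}=\rho v/k$. Since $\rho\le2n$, we have $z_0\to0$ and $kz_0^2=O(1)$. As $z\downarrow0$,
\[
\log\phi(z)=-z+\tfrac12z^2\Var W+o(z^2),\qquad\phi_*(z/a)\to1 .
\]
Let $z=z_0(1+\eta)$. By \eqref{iter} and \eqref{local}, uniformly for real $\eta$ in a small fixed neighbourhood of zero,
\[
\log\frac{G_n(\phi(z))}{\phi(z)^k}=\e s+\log\phi_*(s)+\rho\Phi(\eta)-\tfrac12kz_0^2\Var W+O(|\eta|)+o(1),
\]
where $\Phi(\eta)\asymp\eta^2$. The function $\log(G_n(y)y^{-k})$ is convex in $\log y$ and has its minimum at $y=x$. Hence $x=\phi(z)$ for some $z\sim z_0$, and
\begin{equation}\label{chern}
G_n(x)x^{-k}\sim e^{\e s}\phi_*(s)\exp\big\{-\tfrac12kz_0^2\Var W\big\}.
\end{equation}
Put $\theta(z)=-\log\phi(z)$. Differentiating the logarithm of \eqref{iter} twice at this $z$ gives
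\[
\sigma^2\theta'(z)^2-k\theta''(z)=a^{2n}(\log\phi_*)''(a^nz)-a^{-2}(\log\phi_*)''(z/a).
\]
Multiply by $z^2$. We have $\theta'(z)\to1$ and $kz^2\theta''(z)=O(1)$. The last term contributes $O(1)$, since $y^2e^{-y}$ is bounded on $[0,\infty)$ and $\phi_*(z/a)\to1$. By \eqref{local}, the first term on the right contributes $(1+o(1))\rho V$. Thus $\sigma^2z_0^2\sim\rho V$.

Since $x\to1$, Proposition~\ref{caseA} gives $\P\{\ZZ_n=k\}\sim G_n(x)x^{-k}/(\sigma\sqrt{2\pi})$. By Theorem~\ref{main1} and Proposition~\ref{propF}, $F'(\e)\sim se^{\e s}\phi_*(s)/\sqrt{2\pi\rho V}$. Combining these with \eqref{chern} and $kz_0^2=\rho^2v^2/k$ proves the formula. The last assertion follows because $\rho\le2n$ always, and $\rho\sim n$ when $k\asymp n^2$.
\end{proof}

\end{document}
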